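# Spherical tropicalization over arbitrary non-Archimedean fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coles proved that the tropicalization of a spherical variety is a strong deformation retract of its Berkovich analytification, when the ground field is algebraically closed and trivially valued. We remove both hypotheses, without assuming that the variety has good reduction. Over any complete algebraically closed non-Archimedean field, the skeleton is a partial compactification of a convex polyhedron whose recession cone is the valuation cone. If the residue characteristic is not 2, this polyhedron is a translate of the valuation cone, so Coles's theorem holds verbatim. In residue characteristic 2 the polyhedron need not be a cone. We also obtain a Cartan decomposition over all algebraically closed valued extensions.

## 1. Introduction

### Notation

A *valued field* $L$ carries a real non-Archimedean absolute value, possibly trivial. We write $\operatorname{val}=-\log|\cdot|$. The valuation ring, maximal ideal, residue field and additive value group are $L^\circ$, $L^{\circ\circ}$, $\tilde L$ and $\Gamma_L$.

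Let $k$ be a complete algebraically closed valued field, of any characteristic. Let $G\supset B=TU$ be a split connected reductive group over $\mathbb Z$ with a Borel subgroup. We use the same letters for base changes. Every connected reductive $k$-group arises in this way.

Let $X$ be a spherical $G$-variety over $k$, that is, a normal $G$-variety with an open $B$-orbit. Let $X_0$ be its open $G$-orbit, and fix a base point $x_0\in X(k)$ in the open $B$-orbit. Let $M$ be the lattice of weights of rational $B$-eigenfunctions. For $\chi\in M$, let $f_\chi$ be the eigenfunction of weight $\chi$ with $f_\chi(x_0)=1$. Put $N=\operatorname{Hom}(M,\mathbb R)$ and $N(\Gamma)=\operatorname{Hom}(M,\Gamma)$.

The *valuation cone* $\mathcal V\subset N$ is the image of the set of $G(k)$-invariant real valuations of $k(X)$ that are trivial on $k$. It does not depend on the absolute value of $k$.

For a $G$-orbit $Y$, let $X_Y$ be the union of the orbits whose closure contains $Y$. Let $\sigma_Y\subset N$ be the cone generated by the valuations of the $B$-stable prime divisors containing $Y$. Put
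$$N_Y=\operatorname{Hom}(\sigma_Y^\vee\cap M,\ \mathbb R\cup\{\infty\})=\bigsqcup_{\tau\text{ a face of }\sigma_Y}N/\operatorname{span}\tau .$$
Given a polyhedron $P\subset N$ with recession cone $\mathcal V$, let $P_Y$ be its closure in $N_Y$. Gluing along the open inclusions $P_Z\subset P_Y$, for orbits $Z\subset X_Y$, gives a space $\overline P(X)$. The space $\overline{\mathcal V}(X)$ is the spherical tropicalization $\operatorname{Trop}_G(X)$ of Tevelev–Vogiannou [TV] and Nash [Na]; see Lemma 6.1 and [Co, §§4–5].

### Previous results

For trivially valued $k$, Coles [Co] proved that $\operatorname{Trop}_G(X)$ embeds canonically in $X^{\rm an}$ as a strong deformation retract, and that the retraction extends the tropicalization map. Kaveh and Manon [KM] had earlier extended that map to $X^{\rm an}$ for affine $X$. Coles and Ulirsch [CU] identified the retraction with Thuillier's for toroidal embeddings. That paper and the later [Co2] also assume a trivial valuation.

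Over nontrivially valued fields the toric case is classical [Be, Pa]. Rémy, Thuillier and Werner [RTW] use related constructions to embed buildings in analytic groups and flag varieties.

Luna and Vust [LV] showed that the $G(\mathbb C[[t]])$-orbits on $X_0(\mathbb C((t)))$ are indexed by the lattice points of $\mathcal V$. Sakellaridis [Sa, §2.3] proved an analogue for varieties over number fields, outside a finite set of places.

### New results

Section 3 defines a map $\mathbf p:X^{\rm an}\to X^{\rm an}$, given by translation by a generic element of the integral group. For trivially valued $k$ it is Coles's map. Put $\operatorname{Sk}(X)=\mathbf p(X^{\rm an})$, and define
$$\operatorname{trop}:X_0^{\rm an}\to N,\qquad \langle\operatorname{trop}x,\chi\rangle=-\log|f_\chi(\mathbf p(x))|.$$

**Theorem 1.** *Let $X$ be any spherical variety over $k$.*

*(a) The map $\mathbf p$ is a proper strong deformation retraction of $X^{\rm an}$ onto the closed subset $\operatorname{Sk}(X)$.*

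*(b) There are finitely many $\beta_j\in M$ and $a_j\in k^\times$, independent of the absolute value, such that $\operatorname{trop}$ maps $\operatorname{Sk}(X_0)$ homeomorphically onto*
$$P=\{v\in N:\ \langle v,\beta_j\rangle+\operatorname{val}a_j\ge0\text{ for all }j\}.$$
*The recession cone of $P$ is $\mathcal V$. This homeomorphism extends to a homeomorphism $\operatorname{Sk}(X)\to\overline P(X)$.*

*(c) If $\operatorname{char}\tilde k\neq2$, then $P=\mathcal V$ for a suitable base point. Hence $\operatorname{Sk}(X)\cong\operatorname{Trop}_G(X)$.*

*(d) For every algebraically closed valued extension $L/k$, the map $\operatorname{trop}$ induces a bijection*
$$G(L^\circ)\backslash X_0(L)\longrightarrow P\cap N(\Gamma_L).$$

For the trivial valuation all $\operatorname{val}a_j$ vanish, so (a) and (b) recover Coles's theorem. The main new case is positive residue characteristic, where we assume no integral model of $X$. The only prime excluded in (c) is 2, whatever $G$ and $X$ are. This exclusion is necessary.

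**Theorem 2.** *Suppose $\operatorname{char}k=0$ and $\varepsilon=\operatorname{val}2>0$. Let $X$ be the $\mathrm{GL}_3$-variety of invertible symmetric matrices. In suitable linear coordinates, $\mathcal V=\{d_1\le d_2\le d_3\}$, whereas*
$$P=\{d_1\le d_2+2\varepsilon,\quad d_2\le d_3+2\varepsilon,\quad d_1\le d_3\}.$$
*In particular, $P$ is not affinely isomorphic to any cone.*

Finally, the ground field need not be algebraically closed.

**Theorem 3.** *Let $F$ be any complete valued field, $k$ its completed algebraic closure, and $\Pi=\operatorname{Aut}(\overline F/F)$. Let a connected reductive $F$-group $\mathbf G$ act on an $F$-variety $X$, with $X_k$ spherical. For a suitable identification $\mathbf G_k\cong G_k$, the group $\Pi$ acts on $\overline P(X_k)$ through a finite group of affine automorphisms of $P$, and $X^{\rm an}$ strongly deformation retracts onto a closed subset homeomorphic to $\overline P(X_k)/\Pi$. If $\operatorname{char}\tilde F\ne2$, this space is $\operatorname{Trop}_G(X_k)/\Pi$, for the usual $*$-action of $\Pi$ on weights.*

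### Method

The retraction is Berkovich's $*$-multiplication [Be, Chs. 5–6], as in [Co]. To compute its image, we carry over two arguments of Knop [Kn1, Corollary 1.8 and Lemma 5.1] to invariant theory over $\mathbb Z$.

The resulting inequalities are compatible with reduction. This shows that the tangent cones of $P$ are valuation cones of spherical varieties over $\tilde k$. If $\operatorname{char}\tilde k\ne2$, a theorem of Brion and Knop then shows that $P$ has no obtuse dihedral angles. This forces $P$ to be a translate of a cone.

## 2. Results used

A *$G$-ring* is a commutative ring with a rational action of the group scheme $G$ over $\mathbb Z$. An *eigenvector* is a $U$-invariant $T$-weight vector. On a quasi-affine $G$-variety, every rational eigenfunction is a ratio of regular ones: apply Lie–Kolchin to its ideal of denominators.

**(LV) Luna–Vust theory** [Kn1, §§2, 3, 5]. The cone $\mathcal V$ is rational polyhedral with nonempty interior. There are finitely many orbits, each $X_Y$ is open, and each $\sigma_Y$ is strictly convex and rational. The map $Z\mapsto\sigma_Z$ is a bijection from the orbits in $X_Y$ to the faces of $\sigma_Y$ whose relative interior meets $\mathcal V$. A point of $\mathcal V$ lies in $\operatorname{relint}\sigma_Y$ for at most one orbit $Y$. By Sumihiro's theorem [Su], $X_Y$ is a $G$-stable open subset of a projective spherical variety with a linearized ample line bundle.

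**(BK) The Brion–Knop theorem** ([Br] in characteristic 0, [Kn2, §4] in general). Fix a Weyl-invariant rational scalar product on the weight space of $T$, and restrict it to $M_{\mathbb R}$. In characteristic $\neq2$, the valuation cone is a chamber of the finite group generated by the orthogonal reflections in its walls. In particular, inner normals of distinct facets have scalar product $\le0$.

**(W) Weyl modules** [Ja, II.2.13 and II.8]. For dominant $\lambda$, the Weyl module $\Delta(\lambda)$ is a $G$-module, free of finite rank over $\mathbb Z$, with a highest weight vector $e$. Over every field, $e$ generates it as a $G$-module. Any eigenvector of weight $\lambda$ in a representation over a field is the image of $e$ under a unique equivariant map.

**(PR) Power reductivity.** If $E\to E'$ is a surjection of $G$-rings, then every eigenvector of $E'$ has a positive power that lifts to an eigenvector of $E$. If $E$ is finitely generated over $\mathbb Z$, or over a field, then so is $E^U$.

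For $G$-invariants these statements are [FvdK, Theorems 3 and 12, Proposition 6 and Remark 7], building on work of Seshadri. They pass to $U$-invariants by the natural transfer isomorphism $E^U\cong(E\otimes\mathbb Z[G]^U)^G$. This uses that $\mathbb Z[G]^U=\bigoplus_\lambda H^0(\lambda)$ commutes with base change and is finitely generated [Ja, II.8.8 and II.14.20]. One then takes weight components.

**(R) Robinson's theorem** [Ro]. Let $L$ be an algebraically closed valued field. Suppose a finite system of polynomial equations over $L$ has a solution in a valuation ring $\mathcal O$ of an extension field, with $\mathcal O\cap L=L^\circ$. Then it has a solution in $L^\circ$. This follows from model completeness of algebraically closed valued fields, or from the Nullstellensatz if the valuation is trivial.

## 3. The retraction

In this section $X$ is any $G$-variety over $k$. If $L/k$ is a valued extension, a point $x\in X(L)$ defines a point $[x]\in X^{\rm an}$. Every point of $X^{\rm an}$ arises in this way.

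Let $\Omega=U^-\times T\times U$ be the big cell. Let $z=(z_i)$ consist of the root coordinates and the functions $t-1$, where $t$ runs through a basis of characters of $T$. For $r\in[0,1]$, the multiplicative seminorm
$$\Big\|\sum a_Iz^I\Big\|_r=\max_I|a_I|r^{|I|}$$
extends to $L[\Omega]\supset L[G]$. On $L[\Omega]$ it is nondecreasing in $r$, and $\|F\|_0=|F(1)|$.

The group $\mathbb Z[G]$ is free abelian, being a subgroup of $\mathbb Z[\Omega]$. Fix a basis $(c_\alpha)$. Since $\tilde L[G]\to\tilde L[\Omega]$ is injective,
$$\Big\|\sum a_\alpha c_\alpha\Big\|_1=\max_\alpha|a_\alpha|. \tag{3.1}$$
In particular, $\|\cdot\|_1$ is invariant under left and right translation by $G(L^\circ)$.

Let $L'/L$ be a valued extension. Call $g\in G(L')$ *$r$-generic over $L$* if $|F(g)|=\|F\|_r$ for all $F\in L[G]$. Such elements exist for suitable $L'$, and they lie in $G(L'^\circ)$. Define
$$H(r,[x])=[gx]\quad(g\ r\text{-generic over }L),\qquad \mathbf p=H(1,\cdot).$$

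**Lemma 3.1.** *The map $H$ is a well-defined strong deformation retraction onto the closed subset $\operatorname{Sk}(X)$. Moreover, $\mathbf p[gx]=\mathbf p[x]$ for $g\in G(L^\circ)$.*

*Proof.* Let $\operatorname{Spec}A$ be an affine open subset containing $x$. The point $[(g,x)]$ of $(\Omega\times X)^{\rm an}$ is given by
$$\sum a_Iz^I\longmapsto\max_I|a_I(x)|r^{|I|}\qquad(a_I\in A).$$
It depends only on $(r,[x])$, and does so continuously. Composing with the action map shows that $H$ is well defined and continuous. Clearly $H(0,\cdot)$ is the identity.

Right invariance of $\|\cdot\|_1$ gives $\mathbf p[gx]=\mathbf p[x]$ for $g\in G(L^\circ)$.

Now let $g\in G(L'^\circ)$ be $1$-generic over $L$, and let $h$ be $r$-generic over $L'$. For $F\in L[G]$,
$$\|F\|_1=\|F(\cdot\, g)\|_0\le\|F(\cdot\, g)\|_r\le\|F(\cdot\, g)\|_1=\|F\|_1 .$$
The middle term is $|F(hg)|$, so $hg$ is $1$-generic over $L$. Thus $H(r,\mathbf p[x])=\mathbf p[x]$. Finally, $\operatorname{Sk}(X)$ is the fixed set of $\mathbf p$ in a Hausdorff space, so it is closed. ∎

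The construction commutes with equivariant morphisms, including those equivariant for the projection $G\times\mathbb G_m\to G$. If $Z\subset X$ is $G$-stable and locally closed, then $\mathbf p^{-1}(Z^{\rm an})=Z^{\rm an}$. If $Y$ is an orbit, then $\operatorname{Sk}(Y)$ lies over the generic point of $Y$. By left invariance, $G(k^\circ)$ fixes $\operatorname{Sk}(X)$ pointwise.

Let $x\in Y(L)$ and $f\in k(Y)^\times$. Write $g\mapsto f(gx)$ as a constant times a ratio of elements of $L[G]$ of norm 1. Their reductions are nonzero, so
$$|f(\mathbf p[x])|=|f(gx)| \tag{3.2}$$
for all $g\in G(k^\circ)$ whose reduction lies in a suitable dense open subset of $G_{\tilde k}$.

For trivially valued $k$, formula (3.2) is the definition of tropicalization in [TV]. In that case it also shows that $\operatorname{Sk}(Y)$ is exactly the set of $G(k)$-invariant valuations of $k(Y)$.

## 4. Eigenvectors separate points of the skeleton

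Let $X=\operatorname{Spec}A$ be an affine $G$-variety. Write the coaction as $a\mapsto\sum c_\alpha\otimes a_\alpha$. By (3.1), we have $|a(\mathbf p(x))|=\max_\alpha|a_\alpha(x)|$. Therefore, for $x\in\operatorname{Sk}(X)$, the additive groups
$$\{a:|a(x)|\le\rho\}\quad(\rho\ge0),\qquad\{a:|a(x)|<\rho\}\quad(\rho>0) \tag{4.1}$$
are $G$-submodules of $A$ over $\mathbb Z$.

**Lemma 4.1.** *If $x,y\in\operatorname{Sk}(X)$ satisfy $|c(x)|=|c(y)|$ for every eigenvector $c\in A$, then $x=y$.*

*Proof.* Suppose $\rho'=|a(x)|<|a(y)|=\rho$ for some $a\in A$. For $n\ge0$ put
$$R_n=\{b\in A:\ |b(x)|\le\rho'^{\,n},\ |b(y)|\le\rho^n\},\qquad J_n=\{b\in R_n:\ |b(y)|<\rho^n\}.$$
By (4.1), $R=\bigoplus R_n$ is a graded $G$-ring and $J=\bigoplus J_n$ is a $G$-stable ideal. In $R/J$, powers of nonzero homogeneous elements are nonzero.

The quotient $R_1/J_1$ is a representation of $G$ over $\tilde k$. It is nonzero, since it contains the class of $a$. So it contains a nonzero eigenvector. By (PR), some $n$-th power of this eigenvector lifts to an eigenvector $c\in R_n\setminus J_n$, with $n\geq 1$. Then $|c(x)|\le\rho'^{\,n}<\rho^n=|c(y)|$, a contradiction. ∎

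## 5. The polyhedron

From now on $X$ is spherical.

### The quasi-affine case

Assume that $X_0$ is quasi-affine. Choose $\lambda_1,\dots,\lambda_s\in M$ spanning $M_{\mathbb Q}$ such that each $f_i:=f_{\lambda_i}$ is regular on $X_0$. Let $\Delta_i=\Delta(\lambda_i)$, with highest weight vector $e_i$, and put
$$S=\operatorname{Sym}_{\mathbb Z}(\Delta_1\oplus\dots\oplus\Delta_s).$$
By (W) there is a unique equivariant ring homomorphism $\varphi:S\to k[X_0]$ with $\varphi(e_i)=f_i$.

By (PR), the ring $S^U$ has finitely many generators $F_j$. We choose each $F_j$ to have a weight $\nu_j$ and a multidegree $(n_{j1},\dots,n_{js})$. Put
$$\beta_j=\nu_j-\sum_in_{ji}\lambda_i,\qquad a_j=\varphi(F_j)(x_0).$$
The data $S,F_j,\beta_j$ depend only on the weights $\lambda_i$. If $a_j=0$ then $\varphi(F_j)=0$. Otherwise $\nu_j\in M$ and $\varphi(F_j)=a_jf_{\nu_j}$. Define
$$P=\{v\in N:\ \langle v,\beta_j\rangle+\operatorname{val}a_j\ge0\text{ whenever }a_j\ne0\}. \tag{5.1}$$

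For $x\in X_0(L)$ we have
$$\langle\operatorname{trop}[x],\lambda_i\rangle=\min_{b\in\Delta_i}\operatorname{val}\varphi(b)(x). \tag{5.2}$$
To see this, write $g^{-1}e_i=\sum_bm_b(g)\,b$, where $b$ runs through a $\mathbb Z$-basis of $\Delta_i$ and $m_b\in\mathbb Z[G]$. Then $f_i(gx)=\sum_b m_b(g)\varphi(b)(x)$. The $m_b$ are linearly independent over $\tilde L$, because $e_i$ generates $\Delta_i\otimes\tilde L$. Now (5.2) follows from (3.1).

**Proposition 5.1.** *For every algebraically closed valued extension $L/k$, we have $\operatorname{trop}X_0(L)=P\cap N(\Gamma_L)$. Consequently $\operatorname{trop}(X_0^{\rm an})=P$.*

*Proof.* Let $x\in X_0(L)$ and $v=\operatorname{trop}[x]$. Then $v\in N(\Gamma_L)$ by (3.2). Apply (5.2) to a representative of $\mathbf p[x]$. It shows that $\varphi(\Delta_i)$ has valuations $\ge\langle v,\lambda_i\rangle$ at $\mathbf p[x]$. Since $F_j$ has integer coefficients, for $a_j\neq0$ we obtain
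$$\operatorname{val}a_j+\langle v,\nu_j\rangle\ge\sum_in_{ji}\langle v,\lambda_i\rangle .$$
So $v\in P$.

Conversely, let $v\in P\cap N(\Gamma_L)$. Choose $t_i\in L^\times$ with $\operatorname{val}t_i=\langle v,\lambda_i\rangle$. Let $\psi:S\to L\otimes_kk[X_0]$ be the ring homomorphism equal to $t_i^{-1}\varphi$ on $\Delta_i$. Put $R=L^\circ[\psi(S)]$. This is a $G$-ring and a domain, and it is finitely generated over $L^\circ$.

Every nonzero eigenvector of $L\otimes_k k[X_0]$ has the form $cf_\mu$. Put $w(cf_\mu)=\operatorname{val}c+\langle v,\mu\rangle$ and $w(0)=\infty$. Then $w$ takes products to sums, and $w(\psi(F_j))\ge0$ for all $j$ because $v\in P$.

*Step 1: $w(a)\ge0$ for every eigenvector $a\in R$.* Let $D$ be a polynomial ring over $\mathbb Z$ that surjects onto $L^\circ$, with trivial $G$-action. Apply (PR) to $D\otimes S\to R$, noting that $(D\otimes S)^U=D\otimes S^U$. Some power $a^n$ is then an $L^\circ$-linear combination of monomials in the $\psi(F_j)$, all of the same weight. These monomials are multiples of a single $f_\mu$, and each has $w\ge0$. Hence $nw(a)\ge0$.

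*Step 2: an integral point.* Let $h=\prod_i\psi(e_i)$, so that $w(h)=0$. We claim that $L^{\circ\circ}R[1/h]$ is a proper ideal. Otherwise $h^n\in cR$ for some $n$ and some nonzero $c\in L^{\circ\circ}$. Then $h^n/c$ is an eigenvector in $R$ with $w<0$, contrary to Step 1.

Choose a prime of $R[1/h]$ containing $L^{\circ\circ}$, and a valuation ring $\mathcal O$ of $\operatorname{Frac}R$ dominating the corresponding local ring. Then $\mathcal O\cap L=L^\circ$. Apply (R) to the relations over $L$ among a finite set of generators of $R[1/h]$. We obtain an $L^\circ$-algebra homomorphism $R[1/h]\to L^\circ$.

This defines an $L$-point $x'$ of $X'=\operatorname{Spec}k[\varphi(S)]$. At $x'$, every element of $\psi(\Delta_i)$ is integral and $\psi(e_i)$ is a unit. The computation proving (5.2) gives
$$-\log|f_i(\mathbf p[x'])|=\langle v,\lambda_i\rangle\qquad\text{for all }i. \tag{5.3}$$

*Step 3: lifting to $X_0$.* The morphism $X_0\to X'$ is dominant and equivariant, so its image is an open orbit. Suppose $x'$ lies in the complement. The ideal of the complement contains a nonzero eigenvector $f$, which then vanishes at $\mathbf p[x']$. But the $\lambda_i$ span $M_{\mathbb Q}$, so a positive power of $f$ is a nonzero constant times a Laurent monomial in the $f_i$. This contradicts (5.3).

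Thus $x'$ lifts to some $x\in X_0(L)$, and $\operatorname{trop}[x]=v$ by (5.3). The last assertion of the proposition follows by letting $L$ vary and including a field with $\Gamma_L=\mathbb R$. ∎

Apply the proposition to the trivial absolute value on $k$. By the last remark of Section 3, it gives
$$\mathcal V=\{v\in N:\ \langle v,\beta_j\rangle\ge0\text{ whenever }a_j\ne0\}. \tag{5.4}$$
So $\mathcal V$ is the recession cone of $P$.

### The general case

Embed $X_0$ in a projective spherical variety $\overline X$ with a linearized ample line bundle $\mathcal L$. Put
$$A=\bigoplus_{n\ge0}H^0(\overline X,\mathcal L^n),\qquad \widehat X=\operatorname{Spec}A .$$
After replacing $\mathcal L$ by a power, both $A$ and $A^U$ are generated in degree one. The preimage $\widehat X_0$ of $X_0$ in $\widehat X\setminus\{0\}$ is a quasi-affine spherical homogeneous variety for $G\times\mathbb G_m$. Choose its base point above $x_0$, and denote its data by $\widehat M,\widehat N,\widehat P,\widehat{\mathcal V}$.

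The lattice $M$ consists of the weights in $\widehat M$ that are trivial on $\mathbb G_m$. The central subgroup $\mathbb G_m$ acts on each $\Delta_i$ by a character. So every $\beta_j$ with $a_j\ne0$ lies in $M$. Hence $\widehat P$ is the preimage of the polyhedron $P\subset N$ defined by the same inequalities.

The maps $\widehat X_0(L)\to X_0(L)$ and $\widehat N(\Gamma_L)\to N(\Gamma_L)$ are surjective and commute with $\operatorname{trop}$. Therefore Proposition 5.1 and (5.4) hold for every $X_0$.

## 6. Proof of Theorem 1(a), (b) and (d)

The following lemma is standard; compare [OR].

**Lemma 6.1.** *Let $P$ be a polyhedron with recession cone $\mathcal V$. Then $P_Y=\bigsqcup_{Z\subset X_Y}\pi_Z(P)$, where $\pi_Z:N\to N/\operatorname{span}\sigma_Z$ is the projection. For $v\in P$ and $u\in\mathcal V\cap\operatorname{relint}\sigma_Z$, we have $v+nu\to\pi_Z(v)$ as $n\to\infty$.*

*Proof.* Let $\tau$ be a face of $\sigma_Y$. A sequence $v_n\in N$ converges to $w\in N/\operatorname{span}\tau$ exactly when its projections converge to $w$ and $\langle v_n,\chi\rangle\to\infty$ for all $\chi\in(\tau^\vee\cap M)\setminus\tau^\perp$. This proves the last assertion. Since projections of polyhedra are closed, it also describes $P_Y$ on the strata with $\operatorname{relint}\tau\cap\mathcal V\neq\emptyset$.

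If $\operatorname{relint}\tau\cap\mathcal V=\emptyset$, separation of rational polyhedral cones gives $\chi\in(\tau^\vee\cap M)\setminus\tau^\perp$ that is nonpositive on $\mathcal V$. Then $\chi$ is bounded above on $P$, so $P_Y$ misses this stratum. Now apply (LV). ∎

Let $\chi\in\sigma_Y^\vee\cap M$. No polar divisor of $f_\chi$ contains $Y$, so $f_\chi$ is regular at the generic point of every orbit in $X_Y$. We thus have a continuous map
$$\operatorname{trop}_Y:\operatorname{Sk}(X_Y)\to N_Y,\qquad x\mapsto\big(\chi\mapsto-\log|f_\chi(x)|\big).$$
The function $f_\chi$ vanishes on $Y$ exactly when $\chi\notin\sigma_Y^\perp$. So $\operatorname{trop}_Y$ sends $\operatorname{Sk}(Y)$ into the stratum $N/\operatorname{span}\sigma_Y$.

**Proposition 6.2.** *The map $\operatorname{trop}_Y$ is a homeomorphism onto $P_Y$.*

*Proof.* Choose $\overline X$, $A$ and $\widehat X$ as in Section 5, with $X_Y$ open in $\overline X$. Let $s_1,\dots,s_q$ be a basis of eigenvectors of $A_1^U$. By sphericity, every homogeneous eigenvector of $A$ is a scalar multiple of a monomial in the $s_i$.

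*Step 1: the map*
$$\Theta:\operatorname{Sk}(\overline X)\to(\mathbb R_{\ge0}^q\setminus\{0\})/\mathbb R_{>0},\qquad x\mapsto[\,|s_1(x)|:\dots:|s_q(x)|\,]$$
*is a well-defined topological embedding.*

Represent $x$ over a field $L$ with $\Gamma_L=\mathbb R$, and lift it to a nonzero $\hat x\in\widehat X(L)$. Applying the retraction for $G\times\mathbb G_m$ gives a point $\xi\in\operatorname{Sk}(\widehat X)$ above $x$. It differs from the vertex, which also lies in $\operatorname{Sk}(\widehat X)$. By Lemma 4.1, some $s_i$ is nonzero at $\xi$. So $\Theta$ is well defined, and it is continuous.

Replacing $\hat x$ by $c\hat x$ multiplies every $|s_i(\xi)|$ by $|c|$. So if $\Theta(x)=\Theta(y)$, we can choose lifts in $\operatorname{Sk}(\widehat X)$ at which all the $|s_i|$ agree. These lifts coincide by Lemma 4.1, whence $x=y$. Since $\operatorname{Sk}(\overline X)$ is compact, $\Theta$ is an embedding. In particular, $\operatorname{Sk}(\overline X)$ is metrizable.

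*Step 2: $\operatorname{trop}_Y$ is an embedding.* By Step 1, some section, say $s_1$, does not vanish identically on $Y$. Each $s_i/s_1$ is then a constant times some $f_\chi$ with $\chi\in\sigma_Y^\vee$. So on $\operatorname{Sk}(X_Y)$, the embedding $\Theta$ is the composite of $\operatorname{trop}_Y$ and a continuous map. Hence $\operatorname{trop}_Y$ is an embedding.

*Step 3: the image is $P_Y$.* Since $X_0^{\rm an}$ is dense in $X_Y^{\rm an}$, the set $\operatorname{Sk}(X_0)$ is dense in $\operatorname{Sk}(X_Y)$. By Proposition 5.1, the image contains $P$ and lies in $P_Y$.

Take $Z\subset X_Y$, $v\in P$ and $u\in\mathcal V\cap\operatorname{relint}\sigma_Z$. Let $x_n\in\operatorname{Sk}(X_0)$ correspond to $v+nu$. A subsequence converges to a point $x\in\operatorname{Sk}(Z')$, for some orbit $Z'$ of $\overline X$.

By continuity of $\operatorname{trop}_{Z'}$, along this subsequence $v+nu$ converges in $N_{Z'}$ to a point of $N/\operatorname{span}\sigma_{Z'}$. This forces $u\in\operatorname{relint}\sigma_{Z'}$. So $Z'=Z$ by (LV). Hence $x\in\operatorname{Sk}(X_Y)$ and $\operatorname{trop}_Y(x)=\pi_Z(v)$. Lemma 6.1 finishes the proof. ∎

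**Proof of (b).** The maps $\operatorname{trop}_Y$ agree on the dense subset $\operatorname{Sk}(X_0)$. They are therefore compatible with the inclusions $P_Z\subset P_Y$, and glue to a homeomorphism $\operatorname{Sk}(X)\to\overline P(X)$. The remaining assertions were proved in Section 5. ∎

**Proof of (a).** By Lemma 3.1, only properness remains, and this is local on the target. Over the open set $\operatorname{Sk}(X_Y)$, the map $\mathbf p$ is the restriction of $\overline X^{\rm an}\to\operatorname{Sk}(\overline X)$ to a full preimage. The latter is a continuous map of compact Hausdorff spaces, so it is proper. ∎

**Proof of (d).** The map is well defined by Lemma 3.1 and surjective by Proposition 5.1. Suppose $x,y\in X_0(L)$ have the same image, and let $K$ be the completion of $L$.

Taking $U$-invariants in $A$ commutes with field extension, so $X_K$ has the same lattice $M$ and the same functions $f_\chi$. By (b) over $K$, the points $x$ and $y$ have the same retraction in $X_K^{\rm an}$. Thus $[gx]=[g'y]$ in $X_K^{\rm an}$, where $g$ and $g'$ are integral points of $G$ over two valued extensions of $K$.

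Amalgamate these two extensions over the residue field of this common point. We obtain a valued extension $L'/L$ in which $gx=g'y$. So the closed subscheme $\{h:hx=y\}$ of $G_L$ has a point in $G(L'^\circ)$. By (R), it has a point in $G(L^\circ)$. ∎

## 7. Proof of Theorem 1(c)

**Proposition 7.1.** *Suppose $X_0$ is quasi-affine, and let $v\in P\cap N(\Gamma_k)$. There is a spherical homogeneous $G$-variety $\widetilde X$ over $\tilde k$ whose weight lattice spans $M_{\mathbb Q}$ and whose valuation cone is the tangent cone of $P$ at $v$.*

*Proof.* Let $x\in\operatorname{Sk}(X_0)$ correspond to $v$. Take $\psi$ and $R=k^\circ[\psi(S)]$ from the proof of Proposition 5.1, with $L=k$. By (5.2), $|a(x)|\le1$ for all $a\in R$. Put
$$\widetilde A=R/\{a\in R:|a(x)|<1\}.$$
This is a finitely generated domain over $\tilde k$, and it is a $G$-ring by (4.1). Let $\tilde\psi:S\to\widetilde A$ be the induced map. Each $\tilde\psi(e_i)$ is a nonzero eigenvector of weight $\lambda_i$.

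Let $b,b'\in\widetilde A$ be nonzero eigenvectors of the same weight $\mu$. By (PR), for some $n\geq1$ the powers $b^n$ and $b'^n$ lift to eigenvectors $a,a'\in R$ of weight $n\mu$. In particular $n\mu\in M$. Since $X_0$ is spherical, $a=ca'$ for some $c\in k$. Evaluating at $x$ gives $|c|=1$. So $(b/b')^n\in\tilde k$, and hence $b/b'\in\tilde k$, because $\tilde k$ is algebraically closed.

It follows that every $B$-invariant rational function on $\operatorname{Spec}\widetilde A$ is constant. By Rosenlicht's theorem there is an open $B$-orbit. Let $\widetilde X$ be the open $G$-orbit. It is quasi-affine and spherical. Its weight lattice contains the $\lambda_i$ and lies in $M_{\mathbb Q}$.

Apply (5.4) to $\widetilde X$, with the same $\lambda_i$, $S$ and $F_j$. Rescaling the eigenfunctions does not affect which $F_j$ map to zero. So the valuation cone of $\widetilde X$ is
$$\{u\in N:\ \langle u,\beta_j\rangle\ge0\text{ whenever }\tilde\psi(F_j)\ne0\}.$$
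Now $\tilde\psi(F_j)\ne0$ exactly when $a_j\ne0$ and $\langle v,\beta_j\rangle+\operatorname{val}a_j=0$. These are the inequalities of (5.1) that are equalities at $v$. ∎

The next lemma is a variant of Coxeter's classical argument on polyhedra without obtuse dihedral angles.

**Lemma 7.2.** *Let $P$ be a nonempty polyhedron in a Euclidean space, whose recession cone has nonempty interior. Suppose that the inner normals of any two distinct facets that meet have scalar product $\le0$. Then $P$ is a translate of its recession cone.*

*Proof.* Passing to the orthogonal complement of the lineality space, we may assume that $P$ has a vertex. It suffices to show that there is only one. If there are several, then $P$ has a bounded edge $[a,b]$.

The inner normals $n_i$ of the facets containing this edge span $(b-a)^\perp$. Choose a facet containing $a$ but not $b$, and a facet containing $b$ but not $a$. Their inner normals satisfy $(n_a,b-a)>0>(n_b,b-a)$. After positive rescaling, $w=n_a+n_b$ is orthogonal to $b-a$. By hypothesis, $(w,n_i)\le0$ for all $i$.

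Write $w=w_+-w_-$, where $w_+$ and $w_-$ are nonnegative combinations of disjoint sets of the $n_i$. Then
$$(w_+,w_+)=(w,w_+)+(w_-,w_+)\le0 .$$
So $w_+=0$, and $n_a+n_b+w_-=0$. This is impossible, because every inner normal is strictly positive on the interior of the recession cone. ∎

**Proof of (c).** Assume $\operatorname{char}\tilde k\ne2$, and suppose first that $X_0$ is quasi-affine.

If two facets of $P$ meet, their intersection contains a minimal face. A minimal face is an affine subspace, defined by equations with integer coefficients and constant terms in the $\mathbb Q$-vector space $\Gamma_k$. So it contains a point $v\in N(\Gamma_k)$.

The two facets give facets of the tangent cone at $v$. By Proposition 7.1 and (BK), their inner normals have scalar product $\le0$. The scalar product is the same for every $v$, because all the varieties $\widetilde X$ have the same rational weight space $M_{\mathbb Q}$. By Lemma 7.2, $P$ is a translate of $\mathcal V$.

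For general $X_0$, the same conclusion follows by projecting $\widehat P$ and $\widehat{\mathcal V}$ to $N$.

Thus $P=v_0+\mathcal V$, where $v_0$ is any point of the minimal face. We may take $v_0\in N(\Gamma_k)$. Replacing $x_0$ by $tx_0$, with $t\in T(k)$, translates $P$ by $\chi\mapsto\operatorname{val}\chi(t)$. Since $k^\times$ is divisible, every element of $N(\Gamma_k)$ has this form. Hence $P=\mathcal V$ for a suitable base point. ∎

## 8. Proof of Theorem 2

Let $\mathrm{GL}_3$ act by $g\cdot x=gxg^{\mathsf T}$. Take $B$ lower triangular and $x_0=1$. The leading principal minors $f_1,f_2,f_3$ are eigenfunctions, and their weights form a basis of $M$. Let $m_i=-\log|f_i(\mathbf p[x])|$, and use the coordinates
$$(d_1,d_2,d_3)=(m_1,\ m_2-m_1,\ m_3-m_2).$$
Put
$$\nu(x)=\min\big(\min_i\operatorname{val}x_{ii},\ \min_{i<j}\operatorname{val}2x_{ij}\big).$$
The function $f_1(g\cdot x)$ is the quadratic form of $x$ evaluated on the first row of $g$. The function $f_2/f_3$ is the $(3,3)$ entry of the inverse matrix. Hence
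$$d_1=\nu(x),\qquad d_3=-\nu(x^{-1}),\qquad d_1+d_2+d_3=\operatorname{val}\det x .$$
In particular, matrix inversion acts by $(d_1,d_2,d_3)\mapsto(-d_3,-d_2,-d_1)$.

*The inequalities are necessary.* Let $x\in X(L)$. All entries of $x$, and of $g\cdot x$ for integral $g$, have valuation $\ge d_1-\varepsilon$. So $m_2\ge2d_1-2\varepsilon$, which says $d_1\le d_2+2\varepsilon$. Inversion gives $d_2\le d_3+2\varepsilon$.

Next, $x$ is $\mathrm{GL}_3(L^\circ)$-equivalent to a block diagonal matrix with a $1\times1$ block $(a)$. Indeed, if some diagonal entry has least valuation among all entries, use it as a pivot. Otherwise pivot on a principal $2\times2$ block containing an entry of least valuation; this block is a scalar multiple of a matrix in $\mathrm{GL}_2(L^\circ)$. In block form, $\nu(x)\le\operatorname{val}a$ and $\nu(x^{-1})\le-\operatorname{val}a$. So $d_1\le d_3$.

*The inequalities are sufficient.* Diagonal matrices show that $P$ contains the cone $C=\{d_1\le d_2\le d_3\}$. The matrix
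$$\begin{pmatrix}1&0&0\\0&0&1/2\\0&1/2&0\end{pmatrix}$$
and its inverse give the points $(0,-2\varepsilon,0)$ and $(0,2\varepsilon,0)$. Since $P$ is closed and convex, it contains the sum of $C$ and the segment joining these two points. This sum is exactly the region defined by the three inequalities.

Its recession cone is $C$, so $\mathcal V=C$. It has two minimal faces, whereas a cone has only one. ∎

Inequalities of the same shape occur for Beli's invariants of quadratic lattices over dyadic local fields [Bl].

## 9. Proof of Theorem 3

*A Galois-stable integral structure.* Choose a maximal $F$-torus of $\mathbf G$, split by a finite Galois extension $F'$. Over $F'$, identify $\mathbf G$ and this torus with $(G,T)$. Let $T_{\rm ad}$ be the adjoint torus.

The subrings $t\cdot k^\circ[G]\subset k[G]$, for $t\in T_{\rm ad}(k)$, form an affine space under the $\mathbb Q$-vector space
$$T_{\rm ad}(k)/T_{\rm ad}(k^\circ)=X_*(T_{\rm ad})\otimes\Gamma_k .$$
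The Galois action defining $\mathbf G$ differs from the split action by automorphisms of $(G,T)$ over $F'$. Each of these is the product of an element of $T_{\rm ad}(F')$ and an automorphism defined over $\mathbb Z$. So $\Pi$ acts on this affine space by affine maps, through $\operatorname{Gal}(F'/F)$.

The barycentre of an orbit is a fixed point. After changing the identification by an element of $T_{\rm ad}(k)$, we may therefore assume that $k^\circ[G]$ is $\Pi$-stable.

*Descent of the homotopy.* For $\Phi\in L[G]$, the number $\|\Phi\|_r$ is the supremum of $|\Phi(g)|$ over all valued extensions $L'/L$ and all $g\in G(L'^\circ)$ such that
$$|c(g)-c(1)|\le r\qquad\text{for all }c\in k^\circ[G].$$
For $r=1$ this follows from (3.1). For $r<1$ these $g$ are exactly the points of the polydisc $|z_i|\le r$.

So $H$ depends only on $k^\circ[G]$, and is $\Pi$-equivariant. Since $X^{\rm an}=X_k^{\rm an}/\Pi$ [Be, Corollary 1.3.6], it descends to a strong deformation retraction onto the closed subset
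$$\operatorname{Sk}(X_k)/\Pi\cong\overline P(X_k)/\Pi .$$

*The action on $P$.* Take $x_0\in X(\overline F)$. An open subgroup of $\Pi$ fixes $B$, its characters and $x_0$, and hence fixes every $f_\chi$. By Theorem 1(b), it acts trivially on $\operatorname{Sk}(X_k)$.

For $\gamma\in\Pi$, write $\gamma(B)=nBn^{-1}$, where $n\in G(k^\circ)$ normalizes $T$. By the definition of the $*$-action,
$$n^{-1}\gamma(f_\chi)=c_\gamma(\chi)f_{\gamma*\chi}$$
for a homomorphism $c_\gamma:M\to k^\times$. Since $n$ fixes the skeleton pointwise,
$$\langle\operatorname{trop}\gamma x,\gamma*\chi\rangle=\langle\operatorname{trop}x,\chi\rangle-\operatorname{val}c_\gamma(\chi).$$
So $\Pi$ acts on $P$ through a finite group of affine maps that preserve $N(\Gamma_k)$. Their linear parts are given by the $*$-action.

If $\operatorname{char}\tilde F\ne2$, then $P$ is a translate of $\mathcal V$. By averaging, its unique minimal face contains a $\Pi$-fixed point of $N(\Gamma_k)$. Taking this point as the origin identifies $\overline P(X_k)$ equivariantly with $\operatorname{Trop}_G(X_k)$. ∎
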